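\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fq}{\mathfrak q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\df}{\overset{\mathrm{def}}{=}}

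\begin{document}
\title{Linnik's problem in $\SL_d$ without measure classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bersudsky and Shapira proved that for $d\ge4$ the $\SL_d(\Z)$ matrices lying over a large quadric equidistribute, jointly with their residues modulo $q$. We give a short proof of their theorem in its full generality. It uses neither Ratner's theorems, nor linearization, nor non-divergence estimates, nor a description of intermediate subgroups. The only dynamical input is the decay of matrix coefficients, which for $d\ge6$ is a quantitative form of Kazhdan's property (T).
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Linnik type problems}
When the real level sets of an integral polynomial can all be projected onto one of them, one may ask how the projected integral points are distributed as the level grows. The model is Linnik's work on spheres \cite{Lin}. For spheres in $\R^d$, $d\ge4$, Aka, Einsiedler and Shapira \cite{AES} studied a primitive vector $v$ together with the lattice and the grid that $\Z^d$ induces on $v^\perp$.

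Bersudsky and Shapira \cite{BS} lifted the problem to $\SL_d$. Their polynomial is $g\mapsto Q(g^{-\top}\e_d)$, where $Q$ is positive definite or of signature $(1,d-1)$. Their main results, \cite[Theorems 3.7 and 3.8]{BS}, are stated together as Theorem \ref{thm:main} below. The purpose of this paper is to prove that theorem more simply.

\subsection{On the work of Bersudsky and Shapira}
The proof in \cite{BS} attaches a compact orbit of an orthogonal group to each integral point, following \cite{AES} (see also \cite{EV}). Limits of these orbits are described by a theorem of Gorodnik and Oh \cite{GO}, which rests on the $S$-arithmetic classification of unipotent invariant measures, on linearization and on non-divergence. Three kinds of intermediate subgroups are then excluded one at a time. Finally, the weights of the orbit measures are compared with those of the counting measures.

\subsubsection{The present proof}
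We keep the orbits and prove their equidistribution directly, using primes $p\nmid N$ of size $\log^3N$, where $N$ is the level. One lemma shows that two nearby typical points in suitable position give almost invariance under an explicit unipotent group. There are then three steps.
\begin{enumerate}
\item We apply the lemma to each of the factors $\Spin_Q$ and $\SL_{d-1}$. The error is so small that a Hecke operator can be iterated $p$ times. This equidistributes every point of the orbit, however high in the cusp, so escape of mass needs no separate treatment.
\item A comparison of two dimensions gives, in the full space, a pair of points which separate first in the $\SL_{d-1}$ direction. This passes over all intermediate subgroups at once.
\item A non-zero integer of size $O(N)$ has $O(\log N)$ prime factors. By varying $p$, this turns almost invariance under $\SL_{d-1}(\Q_p)$ into invariance of the limit under the affine group $\ASL_{d-1}(\R)$.
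\end{enumerate}
The passage to integral points is a single unfolding, in which no weights are computed.

\subsubsection{Some historical context}
The separation of nearby unipotent orbits is an idea of Ratner and Margulis. Its combination with a spectral gap, the pigeonhole principle and a Hecke operator is due to Einsiedler, Margulis and Venkatesh \cite{EMV}, and adelically to these authors with Mohammadi \cite{EMMV}. Lemmas \ref{lem:large} and \ref{lem:shear} are simple instances of their ideas. The conclusion of our first step is essentially a case of the main theorem of \cite{EMMV}, which we do not use.

The closest earlier work is that of Einsiedler, R\"uhr and Wirth \cite{ERW}. They also use a prime of logarithmic size and treat the factors before the product. They obtain a polynomial rate for spheres and shapes with $d=4,5$, but do not treat grids. The general effective theorem of \cite{ELMW} concerns compact quotients of semisimple groups, so it does not cover $\ASL_{d-1}$. We have not seen elsewhere the treatment of the cusp in (1), the count in (2), or the argument in (3).

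\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:conv} fixes conventions and states the results that we quote.
\item Section \ref{sec:main} states the main theorem, and Section \ref{sec:moduli} deduces its version for grids.
\item Section \ref{sec:tech} introduces the orbits and proves two estimates on them.
\item Section \ref{sec:orbits} proves that the orbits equidistribute.
\item Section \ref{sec:proof} deduces the main theorem.
\end{itemize}

\section{Conventions, standing assumption and quoted results}\label{sec:conv}

We put $n\df d-1$. The group $\ASL_n\le\SL_d$ consists of the matrices with last row $\e_d^\top$, and it acts on $n$-space by affine maps. Reduction modulo $q$ is denoted by $\vartheta_q$. For a $\Q$-group $H$ we write $[H]\df H(\A)/H(\Q)$.

\subsection*{Standing Assumption}
\emph{We have $d\ge4$ and $Q(x)=x^\top Mx$, where $M$ is an integral symmetric matrix of determinant $\Delta\neq0$. Moreover $Q(\e_d)>0$, and the stabilizer of $\e_d$ in $\SO_Q(\R)$ is compact.}

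\smallskip
Thus $Q$ has signature $(d,0)$ or $(1,n)$. We use freely the local theory of quadratic forms \cite{Cas}, the basic geometry of numbers, and strong approximation \cite{PR}. We also quote two standard theorems. The first follows from the description of adelic Siegel sets \cite{God}.

\begin{thm}[Reduction theory]\label{thm:red}
Let $H$ be a connected semisimple $\Q$-group with maximal $\Q$-split torus $D$. Then $H(\A)=\Omega D(\R)H(\Q)$ for some compact $\Omega\subseteq H(\A)$.
\end{thm}

In a quadratic space let $x\wedge y$ be the operator $\langle\cdot,y\rangle x-\langle\cdot,x\rangle y$. For odd $p$, a unimodular quadratic $\Z_p$-lattice of rank at least $3$ contains isotropic vectors $\xi,\xi'$ with $\langle\xi,\xi'\rangle=1$, and a vector $\zeta\perp\xi,\xi'$ with $\langle\zeta,\zeta\rangle\in\Z_p^\times$. We put
\begin{equation}\label{eq:u}
u_t\df\exp(t\,\xi\wedge\zeta)=1+t\,\xi\wedge\zeta-\tfrac12t^2\langle\zeta,\zeta\rangle\langle\cdot,\xi\rangle\xi,\qquad t\in\Q_p,
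\end{equation}
and use the same letter for the unipotent lift to the spin group.

\begin{thm}[Decay of matrix coefficients]\label{thm:mix}
There are $\kappa>0$ and $0<\delta\le\frac12$, depending only on $d$, with the following property. Let $p$ be odd. Let $H$ be the spin group of a rational form in $n$ or $d$ variables which is unimodular over $\Z_p$, or let $H=\SL_n$, with $u_t$ defined by such a form in $n$ variables. If $f_1,f_2\in L^2([H])$ have mean zero and are invariant under the principal congruence subgroup of level $p^i$ of $H(\Z_p)$, $i\ge1$, then
\[
|\langle f_1\circ u_t,f_2\rangle|\le p^{\kappa i}|t|_p^{-\delta}\|f_1\|_2\|f_2\|_2 .
\]
\end{thm}

This is a case of the uniform property $(\tau)$; see \cite[\S4]{EMMV}. For $\SL_n$, and for forms in at least five variables, $H(\Q_p)$ has rank at least two and by strong approximation fixes only the constants. The bound is then the local theorem \cite[Theorem 1.1]{Oh}. The other cases occur only for $d=4,5$. There $H$ is the norm one group of a quaternion algebra over $\Q$, $\Q\times\Q$ or a quadratic field, and the bound comes from \cite{JL,GJ,CHH}.

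\section{The Linnik type problem in $\SL_d(\R)$}\label{sec:main}

\subsection{The level sets and their stabilizers}
Let $\tau(g)\df g^{-\top}\e_d$, and for a ring $R$ let
\[
\V_N(R)\df\{g\in\SL_d(R)\mid Q(\tau(g))=N\}.
\]
The group $\G\df\SO_Q\times\ASL_n$ acts on $\V_N$ from the right by $g\cdot(\rho,\eta)\df\rho^\top g\eta$. We have $\tau(g\cdot(\rho,\eta))=\rho^{-1}\tau(g)$, and the fibers of $\tau$ are the $\ASL_n$-orbits. Hence
\[
h(N)\df|\V_N(\Z)/\G(\Z)|
\]
is the number of $\SO_Q(\Z)$-orbits of primitive vectors $v$ with $Q(v)=N$.

Let $g\in\SL_d(\R)$, $v=\tau(g)$ and $N=Q(v)>0$. Let $S_g\df g^\top M^{-1}g$, and let $T_g$ be its upper left $n\times n$ block. The last coordinate of $S_g^{-1}\e_d=g^{-1}Mv$ is $N$. We may therefore define $c_g\in\R^n$ by the first of the equations
\begin{equation}\label{eq:c}
S_g\binom{c_g}{1}=\frac{\e_d}N,\qquad \det T_g=\frac N\Delta,\qquad c_{g\cdot(\rho,\eta)}=\eta^{-1}c_g .
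\end{equation}
The second is Cramer's rule, and the third follows from $S_{g\cdot(\rho,\eta)}=\eta^\top S_g\eta$.

The map $g^{-1}M$ is an isometry from $Q$ to $S_g$. It identifies the $Q$-orthogonal complement of $v$ with $(\R^n,T_g)$, so $T_g$ is definite. A pair $(\rho,\eta)$ fixes $g$ exactly when $\rho v=v$ and $\eta=(g^{-1}M)\rho(g^{-1}M)^{-1}$. So the stabilizer of $g$ is a copy of $\SO_{T_g}$, whose second component acts by rotations about the point $c_g$.

\subsection{The equivariant projection}
Let $\V\df\V_{Q(\e_d)}(\R)$ and $\lambda\df N/Q(\e_d)$. We obtain $\pi(g)\in\V$ by multiplying $g$ from the left by the matrix which acts as $\lambda^{-1/(2n)}$ on the span of the first $n$ columns of $g$ and as $\lambda^{1/2}$ on $Mv$. The map $\pi$ is $\G(\R)$-equivariant. It is the projection of \cite[\S3.2]{BS}, because it sends the base point used there to $I$. We have
\begin{equation}\label{eq:pi}
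\tau(\pi(g))=\lambda^{-1/2}v,\qquad T_{\pi(g)}=\lambda^{-1/n}T_g,\qquad c_{\pi(g)}=c_g.
\end{equation}
By Witt's theorem $\G(\R)$ is transitive on $\V$, and the stabilizers are compact. Let $\mu_\V$ be the image under $h\mapsto I\cdot h$ of the Haar measure for which $\G(\Z)$ has covolume one.

\subsection{Statistics of $\V_N(\Z)$}

\begin{thm}[Bersudsky--Shapira]\label{thm:main}
Let $q\ge1$ be odd and prime to $\Delta$, let $b\in(\Z/q)^\times$, and let $\mu_b$ be the uniform probability measure on $\V_b(\Z/q)$. Let $N\to\infty$ through integers with $\vartheta_q(N)=b$ and $\V_N(\Z)\ne\emptyset$. Then for all $F\in C_c(\V\times\V_b(\Z/q))$,
\[
\frac1{h(N)}\sum_{g\in\V_N(\Z)}F(\pi(g),\vartheta_q(g))\longrightarrow\mu_\V\otimes\mu_b(F).
\]
\end{thm}

\begin{rem*}
This is \cite[Theorem 3.8]{BS}, and the case $q=1$ is \cite[Theorem 3.7]{BS}. Those statements also ask that the $Q$-orthogonal complement of $v$ be isotropic at a fixed odd prime. We make no use of this hypothesis. It holds anyway at any prime where $Q$ has Witt index at least two.
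\end{rem*}

\section{Moduli spaces}\label{sec:moduli}

To $z\in\V$ attach the vector $u=\tau(z)$ and the grid obtained by projecting $z(\Z^n\times\{1\})$ orthogonally to the Euclidean complement $u^\perp$. This identifies $\mathcal Y\df\V/\ASL_n(\Z)$ with a bundle of grids over the quadric. Let $\mu_{\mathcal Y}$ be the measure induced by $\mu_\V$. For primitive $v$ with $Q(v)=N$, let $y_v\in\mathcal Y$ consist of $\lambda^{-1/2}v$ and the projection of $\lambda^{-1/(2n)}\{x\in\Z^d\mid x^\top v=1\}$ to $v^\perp$.

\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, the measures $h(N)^{-1}\sum_v\delta_{(y_v,\vartheta_q(v))}$ converge, against compactly supported continuous functions, to the product of $\mu_{\mathcal Y}$ and the uniform probability measure on $\{x\in(\Z/q)^d\mid Q(x)=b\}$.
\end{cor}

\begin{proof}
Let $\Phi_\lambda:\V\to\V$ add to the last column of $z$ the vector
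\[
\big(1-\lambda^{-d/(2n)}\big)\Big(\frac u{\|u\|^2}-\frac{Mu}{Q(u)}\Big)\in u^\perp .
\]
If $g\in\V_N(\Z)$ and $\tau(g)=v$, the last column of $g$ lies in $Mv/N+v^\perp=v/\|v\|^2+v^\perp$. Comparing the two rescalings shows that $\Phi_\lambda(\pi(g))$ represents $y_v$. The maps $\Phi_\lambda^{\pm1}$ converge locally uniformly to $\Phi_\infty^{\pm1}$. The map $\Phi_\infty$ preserves $\mu_\V$, since on each fiber of $\tau$ it is a left translation of $\ASL_n(\R)$. Now write a test function as the sum over $\ASL_n(\Z)$ of a compactly supported continuous $F$, and apply Theorem \ref{thm:main} to $F\circ(\Phi_\infty\times\tau)$.
\end{proof}

Passing from a grid to its lattice, and then to its shape, are proper maps. So \cite[Theorems 1.1, 1.2, 4.8 and 4.9]{BS} follow by pushing forward.

\section{Some technical preparations}\label{sec:tech}

\subsection{The orbits}
Let $G\df\Spin_Q\times\ASL_n$, which acts through $\G$. Let $K=\prod_\ell K_\ell\le G(\A_f)$ be the preimage of $\G(\widehat\Z)$, and write $\bar h$ for the image of $h\in G$ in $\SL_n$. The set $\V^+\df I\cdot G(\R)$ is all of $\V$ if $Q$ is definite, and otherwise it is the part of $\V$ over one sheet of the hyperboloid.

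In this section and the next, $g\in\V_N(\Z)$ with $N$ large, and $\pi(g)=I\cdot\theta$ with $\theta\in G(\R)$. We abbreviate $v=\tau(g)$, $T=T_g$ and $c=c_g$. The stabilizer $L$ of $g$ in $G$ is isomorphic to $\Spin_T$. Let $\mu_g$ be the image of the Haar probability measure of $[L]$ on the compact set
\[
Y_g\df\theta L(\A)G(\Q)\subseteq[G].
\]
The letter $G'$ stands for one of $\Spin_Q$, $\SL_n$ and $G$, and $\mu'$, $Y'$ are the images of $\mu_g$, $Y_g$ in $[G']$. Subgroups and elements of $G$ keep their names in $G'$. Note that $\mu'$ is $L(\A_f)$-invariant.

\subsection{The auxiliary prime}
A prime $p$ is \emph{admissible} if $p\nmid N$ and $\log^3N\le p\le2\log^3N$. By Chebyshev's estimates there are more than $\log^2N$ admissible primes, and $p$ will denote any of them. Then $T$ is unimodular over $\Z_p$, and $c\in\Z_p^n$.

Fix an open subgroup $J=\prod_\ell J_\ell$ of $K$, and put $J^p\df\prod_{\ell\ne p}J_\ell$. Fix a right invariant Riemannian metric on $G'(\R)$, and let $\cO(\epsilon)$ be the product of $J^p$ with the closed $\epsilon$-ball about $1$. \emph{Implied constants never depend on $g$ or $p$, and those in exponents depend only on $d$.} A quantity is \emph{negligible} if it is $O_A(p^{-A})$ for every $A$. We write $\approx$ for equality up to a negligible error.

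We regard elements of $G'(\Q_p)$ as matrices, with the maximum norm $|\cdot|$. Let $K_p(i)$ consist of the elements of $K_p$ whose matrix is $1$ modulo $p^i$, and let $L(i)\df L(\Q_p)\cap K_p(i)$. These groups contain the kernel of $\Spin_Q(\Q_p)\to\SO_Q(\Q_p)$, so the choice of a lift to the spin group will not matter. We embed $\SL_n(\Q_p)$ in $\ASL_n(\Q_p)\le G(\Q_p)$ as \emph{the stabilizer of $c$}.

Choose $\xi,\xi',\zeta$ in $(\Z_p^n,T)$ and let $u_t\in L(\Q_p)$ be as in \eqref{eq:u}. Let $a\in L(\Q_p)$ multiply $\xi$ by $p^{-2}$ and $\xi'$ by $p^2$, and fix their orthogonal complement. The integral Lie algebra of $G'(\Q_p)$ splits into $L(0)$-modules as $\fg'=\mathfrak l\oplus\fr\oplus\fq$, where $\mathfrak l$ is that of $L$ and the rest is as follows.
\[
\begin{array}{c|c|c|c|c}
G'&\fr&\fq&Z\in\fr&\alpha\\\hline
\Spin_Q&\{y\wedge v\mid y\in\Z_p^n\}&0&\xi\wedge v&2\\
\SL_n&\text{traceless $T$-symmetric maps}&0&\langle\cdot,\xi\rangle\xi&4\\
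G&\text{traceless $T$-symmetric maps}&\ker(\fg'\to\mathfrak{sl}_n)&\langle\cdot,\xi\rangle\xi&4
\end{array}
\]
In the first row $\Z_p^n$ is identified with the complement of $v$ by $g^{-1}M$. We write $w_\fr$ for the $\fr$-component of $w\in\fg'$, and $z(s)\df\exp(sZ)$. We need three facts.
\begin{itemize}
\item[(F1)] $K_p(i)=L(i)\exp(p^i(\fr\oplus\fq))$ for $i\ge1$.
\item[(F2)] $Z^3=0$, and $z(s)$ commutes with $u_t$. Each summand of $\fg'$ has a $\Z_p$-basis of $\Ad(a)$-eigenvectors. One of them is $Z$, with eigenvalue $p^{-\alpha}$. The others in $\fr$, and for $\alpha=4$ all the others in $\fg'$, have eigenvalues of absolute value at most $p^{\alpha-2}$.
\item[(F3)] For each $r\in\fr$ there is $k\in L(0)$ such that the $Z$-coordinate of $\Ad(k)r$ has absolute value $|r|$. The $L(0)$-conjugates of $Z$ span $\fr$.
\end{itemize}
Here (F1) is Hensel's lemma, and (F2) is read off the table. For (F3), the $Z$-coordinate of $y\wedge v$ is $\langle y,\xi'\rangle$, and that of a symmetric map $r$ is $\langle r\xi',\xi'\rangle$. The group $L(0)$ is transitive on isotropic lines. Since $n\ge3$ and $p$ is large, a linear or quadratic form vanishing on the isotropic cone of $\mathbb F_p^n$ is a multiple of $T$. This gives the first assertion, and the second is its dual.

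\subsection{Two estimates}
In this subsection $G'$ is $\Spin_Q$ or $\SL_n$. The first lemma is a crude bound on how far $Y'$ reaches into the cusp.

\begin{lem}\label{lem:cusp}
For each fixed $B\ge1$, the set $Y'$ is covered by $p^{O(B)}$ sets $\cO(p^{-B})K_p(B)x_0$. For $x\in Y'$, the set $\cO(1/N)K_p(1)x$ has Haar measure at least $N^{-O(1)}$.
\end{lem}

\begin{proof}
Let $m=d$ or $m=n$ respectively, and attach to $x=hG'(\Q)$ the lattice $\Lambda_x\df h_\infty(\Q^m\cap h_f^{-1}\widehat\Z^m)$. The group $L$ preserves a positive definite form $P$ on $\Q^m$ with $\Delta NP$ integral. For $\SL_n$ take $P=\pm T$. For $\Spin_Q$ take $Q$, with its sign changed on the complement of $v$ if $Q$ is indefinite. By \eqref{eq:pi}, $P(y)\ll N\|\theta y\|^2$. So for $x\in Y'$ the non-zero vectors of $\Lambda_x$ have length $\gg1/N$.

Write $x=\omega sG'(\Q)$ with $\omega\in\Omega$ and $s\in D(\R)$, as in Theorem \ref{thm:red}. Applying the last bound to fixed rational eigenvectors of $D$ shows that the eigenvalues of $s$ are $\gg1/N$ in absolute value. Since $\det s=1$, we get $\|s^{\pm1}\|\le N^{O(1)}$. Hence $Y'$ is covered by $(\log N)^{O(1)}$ sets $\Omega'x_0$, with $\Omega'$ a fixed compact set. This gives the first claim. For the second, translate the set by $(\omega s)^{-1}$. The result contains the orbit of the identity coset under the product of a real ball of radius $N^{-O(1)}$, a fixed open subgroup away from $p$, and $K_p(1)$.
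\end{proof}

The second lemma says that the orbit is large.

\begin{lem}\label{lem:large}
For $x\in Y'$, the $\mu'$-measure of $W\df\cO(1)L(1)x$ is negligible, uniformly in $x$.
\end{lem}

\begin{proof}
Suppose that $\mu'(W)\ge p^{-A}$. By Theorem \ref{thm:mix} for $L$, there is $j=j(A,d)\ge1$ such that $ku_{p^{-j}}k'W$ meets $W$ for all $k,k'\in L(0)$. Write $x=\theta lG'(\Q)$. Each such intersection gives $\gamma\in G'(\Q)$ with
\[
l_f\gamma l_f^{-1}\in J^p\times L(1)ku_{p^{-j}}k'L(1).
\]
The component at $p$ shows that $\gamma$ fixes $v$, or preserves $T$, respectively. In either case $\gamma$ defines an element of $\SO_T(\Q)$.

Let $\Lambda\df\Q^n\cap\bar l_f^{-1}\widehat\Z^n$, with the integral form $\Delta T$, and let $\Lambda^*$ be its dual. Both $p^{2j}\gamma$ and its adjoint $p^{2j}\gamma^{-1}$ map $\Lambda$ into itself. Hence
\[
p^{2j}\gamma\in\mathcal R\df\End(\Lambda)\cap\End(\Lambda^*).
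\]
By \eqref{eq:u}, the conjugate of $p^{2j}\gamma$ by $\bar l_p$ is, modulo $p$, a unit times $\langle\cdot,k'^{-1}\xi\rangle k\xi$. These maps span all matrices modulo $p$. So $\mathcal R$ contains $n^2$ independent elements, each of Hilbert--Schmidt norm $\sqrt n\,p^{2j}$ with respect to the definite form $T$. For this norm $\End(\Lambda)$ has covolume one. Therefore $[\End(\Lambda):\mathcal R]\ll p^{2jn^2}$.

On the other hand, $\Lambda$ is locally isometric to $\Z^n$. So this index is $\prod_{i<i'}d_{i'}/d_i$, where $d_1\mid\dots\mid d_n$ are the elementary divisors of $\Delta T$. Their product is $|\Delta|^{n-1}N$. Also $d_1$ divides $\det(\Delta S_g)=\Delta^n$, as every term of that determinant contains an entry of $\Delta T$. So the index is at least $d_n/d_1\gg N^{1/n}$, a contradiction for large $N$.
\end{proof}

\section{Equidistribution of the adelic orbits}\label{sec:orbits}

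\begin{thm}\label{thm:orbits}
Along any sequence of matrices $g$ with $N\to\infty$, the measures $\mu_g$ converge weakly to the Haar probability measure $m_{[G]}$.
\end{thm}

\subsection{Almost invariance from a pair of points}
A function $f$ on $[G']$ is \emph{$C$-tame} if it is invariant under $J^p\times K_p(C)$, if $|f|\le C$, and if $|f(hx)-f(x)|\le C\operatorname{dist}(h,1)$ for $h\in G'(\R)$. Its support need not be compact. A family of elements $h\in G'(\Q_p)$ of norm $p^{O(1)}$ \emph{almost preserves} $\mu'$ if, for each $C$, we have $\mu'(f\circ h)\approx\mu'(f)$ uniformly in $h$ and in $C$-tame $f$. Since $f\circ h$ is $(C+O(1))$-tame, this property passes to products of bounded length.

\begin{defn}
Two points $x$ and $\omega\exp(w)x$ of $[G']$ form a \emph{$B$-pair} if $\omega\in\cO(2p^{-B})$, $w\in p\fg'$, $0<|w_\fr|\le p^{-B}$, and
\[
w=w_\fr\quad\text{when }G'\neq G,\qquad\qquad|w|\le|w_\fr|^{10/19}\quad\text{when }G'=G.
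\]
\end{defn}

The exponent $10/19$ exceeds $1/2$, which is what the next lemma needs. It is less than $5/9$, which is what the second step needs.

\begin{lem}\label{lem:shear}
Suppose that for every $B$, once $N$ is large, each $L(0)$-invariant set of $\mu'$-measure at least $\frac12$ contains a $B$-pair. Then $z(\Z_p)$ almost preserves $\mu'$.
\end{lem}

\begin{proof}
Let $f$ be $C$-tame and let $B$ be large in terms of $C$. Put $f_s\df f\circ z(s)$ for $s\in p^{-4}\Z_p/p^C\Z_p$. Let $\mathcal M_jf_s(x)$ be the average of $f_s(u_tx)$ over $|t|\le p^{j/50}$. Theorem \ref{thm:mix} for $L$ gives
\[
\|\mathcal M_jf_s-\mu'(f_s)\|_{L^2(\mu')}\le p^{O(C)-\delta j/100}.
\]
Since $\mu'$ is $L(\Q_p)$-invariant, the $L(0)$-invariant function
\[
\mathcal E(x)\df\int_{L(0)}\sum_{j\ge B/4}\sum_s\big|\mathcal M_jf_s(a^jkx)-\mu'(f_s)\big|\,dk
\]
has integral at most $\varepsilon\df p^{O(C)-\delta B/400}$. So the set $\{\mathcal E\le2\varepsilon\}$ contains a $B$-pair $x$, $y=\omega\exp(w)x$.

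By (F3), the $k\in L(0)$ for which the $Z$-coordinate of $\Ad(k)w$ has absolute value $|w_\fr|$ form a non-empty union of cosets of $L(1)$. This set has measure at least $p^{-O(1)}$. We may thus fix such a $k$ at which the integrands of $\mathcal E(x)$ and $\mathcal E(y)$ are both at most $p^{O(1)}\varepsilon$.

Choose $j$ with $1\le p^{\alpha j}|w_\fr|<p^4$. Then $j\ge B/4$ and $|w|\le p^{4-2j}$, and if $\alpha=4$ then $|w|\le p^{4-40j/19}$. By (F2),
\[
\Ad(a^jk)w=s_0Z+O(p^{4-j/10}),\qquad1\le|s_0|<p^4,
\]
where the error term is a bound on the norm. The terms of degree at least three in $\exp(w)$ have norm at most $|w|^3$, and conjugation by $a^j$ increases norms by a factor of at most $p^{4j}$. Hence
\[
a^jk\exp(w)(a^jk)^{-1}=z(s_0)+O(p^{O(1)-j/10}).
\]
For $|t|\le p^{j/50}$, conjugation by $u_t$ fixes $z(s_0)$ and increases norms by a factor of at most $p^{4j/50}$. Since $4/50<1/10$ and $B$ is large, we obtain
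\[
u_ta^jky\in\omega K_p(C+O(1))\,z(s_0)\,u_ta^jkx,
\]
with a congruence subgroup that fixes every $f_s$. Averaging over $t$ gives
$\mathcal M_jf_s(a^jky)=\mathcal M_jf_{s+s_0}(a^jkx)+O(p^{-B})$. By the choice of $k$,
\[
|\mu'(f_{s+s_0})-\mu'(f_s)|\le p^{O(1)}\varepsilon\qquad\text{for all }s.
\]
Modulo $p^C$, each $s\in\Z_p$ is a sum of at most $p^{C+4}$ copies of $s_0$. Thus $|\mu'(f_s)-\mu'(f)|\le p^{O(C)-\delta B/400}$ for large $N$, and $B$ is arbitrary.
\end{proof}

\subsection{First step -- the two semisimple factors}

\begin{prop}\label{prop:factors}
Let $G'$ be $\Spin_Q$ or $\SL_n$. For each $C$ we have $\mu'(f)\approx m_{[G']}(f)$, uniformly in $C$-tame $f$.
\end{prop}

\begin{proof}
Let $\cG$ be $L(0)$-invariant, of measure at least $\frac12$. By Lemma \ref{lem:cusp}, it meets some $\cO(p^{-B})K_p(B)x_0$ in a set of measure at least $p^{-O(B)}$. Fix $x\in Y'$ in this intersection. By (F1), every point of the intersection has the form $k\omega\exp(w)x$ with $k\in L(1)$, $\omega\in\cO(2p^{-B})$ and $w\in p^B\fr$. By Lemma \ref{lem:large}, some point has $w\ne0$. Then $x$ and $\omega\exp(w)x$ form a $B$-pair in $\cG$.

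By Lemma \ref{lem:shear}, $z(\Z_p)$ and its $L(0)$-conjugates almost preserve $\mu'$. By (F3), $\fr$ has a basis of conjugates $Z_i$ of $Z$, and $K_p(1)=L(1)\prod_i\exp(p\Z_pZ_i)$ by Hensel's lemma. So $K_p(1)$ almost preserves $\mu'$.

Choose $t$ with $|t|=p^{O(1)}$ and $p^\kappa|t|^{-\delta}\le\frac12$, and put
\[
\mathcal Tf(x)\df\int_{K_p(1)}f(u_tkx)\,dk,
\]
where $dk$ is the Haar probability measure. If $f$ is $C$-tame, then $\mathcal Tf$ is $K_p(1)$-invariant and $C$-tame with the same $C$, and $\mu'(\mathcal Tf)\approx\mu'(f)$. Adding $p$ uniformly negligible errors gives $\mu'(\mathcal T^pf)\approx\mu'(f)$.

By Theorem \ref{thm:mix} for $G'$, the operator $\mathcal T$ has norm at most $\frac12$ on $K_p(1)$-invariant functions of mean zero. So $f_*\df\mathcal T^pf-m_{[G']}(f)$ has norm $O(2^{-p})$ in $L^2([G'])$. For $x\in Y'$, the function $f_*$ varies by $O(1/N)$ on $\cO(1/N)K_p(1)x$. Lemma \ref{lem:cusp} therefore gives
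\[
|f_*(x)|\ll N^{-1}+N^{O(1)}2^{-p}.
\]
This is negligible, because $p\asymp\log^3N$.
\end{proof}

The map $[G]\to[\Spin_Q]\times[\SL_n]$ is proper. Hence the measures $\mu_g$ are tight as $N\to\infty$.

\subsection{Second step -- almost invariance in the full space}
From now on $G'=G$. A \emph{transvection} is a unipotent matrix $\sigma$ such that $\sigma-1$ has rank at most one.

\begin{prop}\label{prop:joint}
The transvections of norm at most $p$ in $\SL_n(\Q_p)$ almost preserve $\mu_g$.
\end{prop}

\begin{proof}
We first verify the hypothesis of Lemma \ref{lem:shear}. We have $\dim\fr=(n^2+n-2)/2$ and $\dim\fq=(n^2+3n)/2$. Since $n\ge3$,
\begin{equation}\label{eq:dim}
10\dim\fq\le18\dim\fr .
\end{equation}
Let $\cG$ be $L(0)$-invariant, of measure at least $\frac12$, and fix an integer $i$ which is large in terms of $B$. By tightness, $\cG$ meets some $\cO(p^{-B})K_p(B)x_0$ in measure at least $p^{-O(B)}$. By (F1), the points of this set have the form
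\[
k\omega\exp(r+y)x_0,\qquad k\in L(1),\quad\omega\in\cO(p^{-B}),\quad r\in p^B\fr,\quad y\in p^B\fq .
\]
Restricting $y$ to a suitable class modulo $p^{10i}$ leaves a subset $\cG_0\subseteq\cG$ with
\begin{equation}\label{eq:lower}
\mu_g(\cG_0)\ge p^{-O(B)-10i\dim\fq}.
\end{equation}

Suppose that all the $r$ occurring in $\cG_0$ are congruent modulo $p^{19i}$. Then the image of $\cG_0$ in $[\SL_n]$ lies in a set $\cO(1)L(1)K_p(19i)x_1$. The indicator of this set is dominated by a $19i$-tame function with values in $[0,1]$, supported in $\cO(2)L(1)K_p(19i)x_1$. The index of $L(1)K_p(19i)$ in $\SL_n(\Z_p)$ is at least $p^{(19i-1)\dim\fr}$. So Proposition \ref{prop:factors} gives
\[
\mu_g(\cG_0)\ll p^{-(19i-1)\dim\fr}.
\]
This contradicts \eqref{eq:dim} and \eqref{eq:lower}, as $i$ is large.

Hence $\cG$ contains points $\omega\exp(r+y)x_0$ and $\omega'\exp(r'+y')x_0$ with
\[
p^{-19i}<|r'-r|\le p^{-B},\qquad|y'-y|\le p^{-10i}.
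\]
Define $w$ by $\exp(w)=\exp(r'+y')\exp(-r-y)$. The exponential is an isometry on $p\fg'$, so $|w|=\max(|r'-r|,|y'-y|)$. The image of $w$ in $\mathfrak{sl}_n$ is $r'-r$ up to a term of smaller norm, so $|w_\fr|=|r'-r|$. The two points therefore form a $B$-pair.

By Lemma \ref{lem:shear} and conjugation by $L(0)$, the maps $1+s\langle\cdot,y\rangle y$, with $s\in\Z_p$ and $y\in\Z_p^n$ isotropic, almost preserve $\mu_g$. Taking for $y$ the two vectors of a hyperbolic pair, we get the group $\SL_2(\Z_p)$ of every unimodular hyperbolic plane.

Let $f_1,\dots,f_n$ be an orthogonal basis of $\Z_p^n$. If $y\perp f_j$ and $\langle y,y\rangle=-\langle f_j,f_j\rangle$, then $f_j$ and $y$ span such a plane, and its $\SL_2(\Z_p)$ contains $1+s\langle\cdot,y\rangle f_j$. These $y$ span $f_j^\perp$, which is unimodular of rank at least two. So we get all integral elementary matrices in this basis, and by Gaussian elimination all of $\SL_n(\Z_p)$, using products of bounded length. Finally, every transvection of norm $p$ is conjugate under $\SL_n(\Z_p)$ to $z(p^{-1})=az(p^3)a^{-1}$.
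\end{proof}

\subsection{Third step -- varying the prime}
We now prove Theorem \ref{thm:orbits}. For a function $\varphi$ on $G(\A)$ put
\[
\Sigma\varphi(hG(\Q))\df\sum_{\gamma\in G(\Q)}\varphi(h\gamma),\qquad\tilde\mu(\varphi)\df\mu_g(\Sigma\varphi).
\]
The measure $\tilde\mu$ is right $G(\Q)$-invariant, is supported on $\theta L(\A)G(\Q)$, and is $O(1)$ on each fixed compact set. Let $R\le\ASL_n$ be the vector group of the maps
\[
x\mapsto x+\big(\psi\cdot(x_2,\dots,x_n,1)\big)\e_1,
\]
each of which we identify with its vector $\psi$. We will show that
\begin{equation}\label{eq:goal}
\tilde\mu(\varphi(\cdot\,\psi))-\tilde\mu(\varphi)\longrightarrow0\qquad\text{for all }\varphi\in C_c^\infty(G(\A)),\ \psi\in R(\R).
\end{equation}

This suffices. Indeed, the lift of any limit of the $\mu_g$ is then right invariant under $R(\R)$ and $\ASL_n(\Q)$. The $\SL_n(\Z)$-conjugates of $R(\R)$ generate $\ASL_n(\R)$, so by strong approximation the lift is right $\ASL_n(\A)$-invariant. The limit is thus the product of a measure on $[\Spin_Q]$ with $m_{[\ASL_n]}$. The first factor is $m_{[\Spin_Q]}$, by tightness and Proposition \ref{prop:factors}.

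Fix $\varphi$, $\psi$ and $0<\epsilon<1$. Choose $J$ and an integer $m\ge1$ such that $\varphi$ is left $J$-invariant and right $R(m\widehat\Z)$-invariant. Choose a compact $K$-invariant set $\Omega$ containing the supports of $\varphi$ and of all $\varphi(\cdot\,\psi')$ with $\|\psi'-\psi\|\le1$. For large $p$ we have $\varphi=\varphi^p\otimes1_{K_p}$ and $\Omega=\Omega^p\times K_p$.

\subsubsection{Invariance under a lattice in $R(\R)$}
For $\beta\in\mathbb F_p^{n-1}$ let
\begin{align*}
C_\beta&\df\{x\in\Z_p^n\mid(x_2,\dots,x_n)\equiv\beta\bmod p\},\\
\Gamma_\beta&\df\tfrac mp\{y\in\Z^n\mid y\cdot(\beta,1)\equiv0\bmod p\}\le R(\Q).
\end{align*}
The group $\Gamma_\beta$ preserves $C_\beta$. Let $U$ be obtained from the level $p$ subgroup of $\SL_n(\Z_p)$ by conjugating with $\operatorname{diag}(p^{-1},1,\dots,1)$. It lies between the level $p^2$ subgroup and $\SL_n(\Z_p)$. It is normalized by $\bar\gamma$ for $\gamma\in\Gamma_\beta$, since $\bar\gamma$ lies in the same conjugate of $\SL_n(\Z_p)$. Partition $K_p$ into the $p^{O(1)}$ left $K_p(2)$-invariant pieces
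\[
P=\{k\in K_p\mid\bar k\in k_0U,\ k^{-1}c\in C_\beta\},\qquad k_0\in\SL_n(\Z_p)/U,\quad\beta\in\mathbb F_p^{n-1}.
\]
An affine map $k$ is determined by $\bar k$ and $k^{-1}c$, and it is integral when both are. So for $\gamma\in\Gamma_\beta$ we have $P\gamma=\sigma P$, where $\sigma$ is the transvection fixing $c$ with linear part $k_0\bar\gamma k_0^{-1}$. The function $\Sigma(\varphi^p\otimes1_P)$ is $C$-tame with $C$ depending only on $\varphi$. Right $G(\Q)$-invariance and Proposition \ref{prop:joint} give
\begin{equation}\label{eq:piece}
\tilde\mu(\varphi^p(\cdot\,\gamma)\otimes1_P)=\tilde\mu(\varphi^p\otimes1_{P\gamma})=\tilde\mu(\varphi^p\otimes1_{\sigma P})\approx\tilde\mu(\varphi^p\otimes1_P).
\end{equation}
By the choice of $m$, only the real component of $\gamma$ affects the left side.

Call $\beta$ \emph{good} if $\Gamma_\beta$ is $\epsilon$-dense in $R(\R)$, and \emph{bad} otherwise. For each good $\beta$ use \eqref{eq:piece} with $\|\gamma-\psi\|\le\epsilon$, and sum over the pieces. We obtain
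\begin{equation}\label{eq:error}
|\tilde\mu(\varphi(\cdot\,\psi))-\tilde\mu(\varphi)|\ll\epsilon+\tilde\mu(\mathcal B_p)+o(1),
\end{equation}
with an implied constant independent of $\epsilon$. Here $\mathcal B_p$ is the set of $h\in\Omega$ such that $h_p^{-1}c\in C_\beta$ for a bad $\beta$.

\subsubsection{Bad residues are rare for some prime}
The lattice dual to $\Gamma_\beta$ is $m^{-1}(p\Z^n+\Z(\beta,1))$. If $\beta$ is bad, then by the transference theorem this lattice has a non-zero vector of length $O(1/\epsilon)$. So for large $p$, every bad $\beta$ is the reduction of a point of a finite set $\mathcal F\subseteq\Q^{n-1}$, which depends only on $m/\epsilon$.

Let $h=\theta l\gamma\in\Omega$, with $l\in L(\A)$ and $\gamma\in G(\Q)$, and put $g'\df g\cdot\gamma$. By \eqref{eq:c}, $h_p^{-1}c=\gamma^{-1}c=c_{g'}$. \emph{This rational vector $c'$ is the same for all $p$.} Since $g'=g\cdot h_f$, the matrices $S'\df S_{g'}$ and $S'^{-1}$ have bounded denominators, and hence so does $Nc'$. Since $\pi(g')=I\cdot h_\infty$ is bounded and $T_{g'}$ is definite, \eqref{eq:pi} gives
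\[
\|c'\|\ll1,\qquad0<|S'_{11}|\ll N^{1/n}.
\]

We claim that $(c'_2,\dots,c'_n)\notin\mathcal F$. Otherwise the first row of $S'\binom{c'}1=\e_d/N$ shows that $c'_1$ has denominator $O(N^{1/n})$. The last row then shows the same for $1/N$, which is false for large $N$.

So $(c'_2,\dots,c'_n)$ differs from each point of $\mathcal F$, in some coordinate, by a non-zero rational number with numerator $O(N)$. Thus $h\in\mathcal B_p$ for only $O(\log N)$ primes, and
\[
\sum_{p\text{ admissible}}\tilde\mu(\mathcal B_p)\ll_\epsilon\log N .
\]
There are more than $\log^2N$ admissible primes, so one of them has $\tilde\mu(\mathcal B_p)\ll_\epsilon1/\log N$. Use this prime in \eqref{eq:error}, and let $N\to\infty$ and then $\epsilon\to0$. This proves \eqref{eq:goal} and Theorem \ref{thm:orbits}.\qed

\section{Equivalence classes of integral points and proof of Theorem \ref{thm:main}}\label{sec:proof}

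\subsection{Unfolding}
We first note that $K$ is transitive on $\V_b(\Z/q)$. The factor $\ASL_n(\widehat\Z)$ is transitive on each fiber of $\tau$. For a prime $\ell\mid q$, two solutions of $Q(x)=b$ lift by Hensel's lemma to vectors of $\Z_\ell^d$ on which $Q$ takes the same unit value. An isometry of $\Z_\ell^d$ carries the first to the second. Its determinant and spinor norm can be made trivial by reflections in the complement of the first vector, since that complement is unimodular and represents every unit.

The sets $E_g\df(g\cdot G(\Q))\cap(g\cdot K)$ partition $\{g\in\V_N(\Z)\mid\pi(g)\in\V^+\}$. For a function $F$ on $\V^+\times\V_b(\Z/q)$ define
\[
\varphi(h)\df F\big(I\cdot h_\infty,\vartheta_q(g\cdot h_f)\big)\quad\text{if }h_f\in K,\qquad\varphi(h)\df0\quad\text{otherwise}.
\]
This depends on $g$ only through $\vartheta_q(g)$. For $\gamma\in G(\Q)$, the set of $l\in L(\A)$ with $l_f\gamma\in K$ is empty unless $g\cdot\gamma\in E_g$. In that case it is a coset of $L(\R)\times(L(\A_f)\cap K)$, a group whose measure we call $V_g$. Therefore
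\[
\mu_g(\Sigma\varphi)=\sum_{\gamma\in L(\Q)\backslash G(\Q)}\int_{L(\A)}\varphi(\theta l\gamma)\,dl=V_g\sum_{g'\in E_g}F(\pi(g'),\vartheta_q(g')).
\]
By the transitivity of $K$, we also have $m_{[G]}(\Sigma\varphi)=V\mu_\V\otimes\mu_b(F)$ for a constant $V>0$.

Suppose that $\Sigma\varphi$ is bounded and almost everywhere continuous, as it is for $F\in C_c$. Theorem \ref{thm:orbits} then gives $\mu_g(\Sigma\varphi)\to m_{[G]}(\Sigma\varphi)$. The convergence is uniform in $g$, because the theorem holds along every sequence. Summing over the classes, we get
\begin{equation}\label{eq:ratio}
\frac1{C_N}\sum_{g\in\V_N(\Z)}F(\pi(g),\vartheta_q(g))\longrightarrow\mu_\V\otimes\mu_b(F),\qquad C_N\df\sum_{E_g}\frac V{V_g},
\end{equation}
for such $F$ supported over $\V^+$.

If $\V\ne\V^+$, consider right multiplication by $\operatorname{diag}(-1,1,\dots,1,-1)$. This involution exchanges $\V^+$ with its complement, commutes with $\pi$, and preserves $\V_N(\Z)$ and $\mu_b$. It normalizes the actions of $\G(\R)$ and $\G(\Z)$, so it preserves $\mu_\V$. Hence \eqref{eq:ratio} holds on all of $\V$.

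\subsection{The normalization}
It remains to see that $h(N)/C_N\to1$. The group $\G(\Z)$ acts properly on $\V$. So there is a continuous $\chi\ge0$ with $\sum_{\gamma\in\G(\Z)}\chi(z\cdot\gamma)=1$, the sum being locally finite. By the normalization of $\mu_\V$ we have $\mu_\V(\chi)=1$.

Let $s(z)$ be the order of the stabilizer of $z$ in $\G(\Z)$. It is bounded, by Minkowski's theorem on finite groups of integral matrices. It equals $1$ outside a closed null set. Indeed, an element $(\rho,\eta)$ which fixes a set of positive measure has $\rho=1$, and then $\eta=1$.

Take $F\df s\chi$. On each sheet, the corresponding function $\Sigma\varphi$ is at most $2\max s$, and it is continuous outside a null set. So \eqref{eq:ratio} applies to $F$. The sum of $F$ over any $\G(\Z)$-orbit is $1$, and $\mu_\V(F)=1$. Thus \eqref{eq:ratio} reads $h(N)/C_N\to1$, which completes the proof of Theorem \ref{thm:main}.\qed

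\begin{thebibliography}{ELMW}
\bibitem[AES]{AES} M.~Aka, M.~Einsiedler and U.~Shapira, \emph{Integer points on spheres and their orthogonal grids}, J. London Math. Soc. 93 (2016), 143--158.
\bibitem[BS]{BS} M.~Bersudsky and U.~Shapira, \emph{Linnik's problem in fiber bundles over quadratic homogeneous varieties}, arXiv:2107.02159.
\bibitem[Cas]{Cas} J.~W.~S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.
\bibitem[CHH]{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.
\bibitem[ELMW]{ELMW} M.~Einsiedler, E.~Lindenstrauss, A.~Mohammadi and A.~Wieser, \emph{Effective equidistribution of semisimple adelic periods and representations of quadratic forms}, arXiv:2503.21068.
\bibitem[EMMV]{EMMV} M.~Einsiedler, G.~Margulis, A.~Mohammadi and A.~Venkatesh, \emph{Effective equidistribution and property $(\tau)$}, J. Amer. Math. Soc. 33 (2020).
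\bibitem[EMV]{EMV} M.~Einsiedler, G.~Margulis and A.~Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. 177 (2009).
\bibitem[ERW]{ERW} M.~Einsiedler, R.~R\"uhr and P.~Wirth, \emph{Distribution of shapes of orthogonal lattices}, arXiv:1609.03070.
\bibitem[EV]{EV} J.~Ellenberg and A.~Venkatesh, \emph{Local-global principles for representations of quadratic forms}, Invent. Math. 171 (2008).
\bibitem[GJ]{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).
\bibitem[God]{God} R.~Godement, \emph{Domaines fondamentaux des groupes arithm\'etiques}, S\'eminaire Bourbaki, exp.~257 (1962/63).
\bibitem[GO]{GO} A.~Gorodnik and H.~Oh, \emph{Rational points on homogeneous varieties and equidistribution of adelic periods}, Geom. Funct. Anal. 21 (2011).
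\bibitem[JL]{JL} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem[Lin]{Lin} Yu.~V. Linnik, \emph{Ergodic properties of algebraic fields}, Springer, 1968.
\bibitem[Oh]{Oh} H.~Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002), 133--192.
\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\end{thebibliography}
\end{document}
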